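# The third-order term in lossy joint source–channel coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostina and Verdú showed that the best lossy joint source–channel code satisfies $nC-kR=\sqrt{nV+k\mathcal V}\,Q^{-1}(\epsilon)+\theta(n)$ with $\theta(n)=O(\log n)$. We determine the coefficient of $\log n$ for finite alphabets and strictly positive channels. It is $0$ when the source dispersion vanishes. Otherwise it is $\frac12$, outside finitely many explicit values of the rate–distortion slope, at which this can fail. The converse rests on a new rigidity theorem for pairs of random vectors whose two conditional laws are both nearly product measures. We also prove optimal universal bounds on $\theta(n)$.

## 1. Setting and results

A block of $k$ i.i.d. source letters with law $P$ is sent over $n$ uses of a memoryless channel $W$. The code succeeds if the reproduction $Z$ satisfies
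$$\mathsf D:=\sum_{i=1}^k\mathsf d(S_i,Z_i)-kd\le0 .$$
Fix $\epsilon\in(0,1)$, and let $k^*$ be the largest $k$ for which some code succeeds with probability at least $1-\epsilon$. Logarithms are natural. The symbol $\lesssim$ hides a constant factor, and $c,c'$ are positive constants that may change.

We assume the hypotheses of Kostina and Verdú [1, Theorem 10], with positive channel dispersion:

* $d_{\min}<d<d_{\max}=\inf_z\mathbb E\,\mathsf d(S_1,z)$. The optimal test channel is unique, with output $Z^*$, and $\mathsf d$ has a finite ninth moment under $P\times P_{Z^*}$.
* The channel has capacity $C$ and dispersion $V>0$. It is either a discrete memoryless channel (DMC) with a unique capacity-achieving input, or the Gaussian channel with an equal or maximal power constraint.

Put $R=R(d)$, $\lambda=-R'(d)>0$, and
$$\jmath(s)=-\log\mathbb E\,e^{-\lambda(\mathsf d(s,Z^*)-d)},\qquad \mathcal V=\operatorname{Var}\jmath(S_1).$$
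For a block, $\jmath(S)=\sum_i\jmath(S_i)$. We use three standard facts [1, Section II]. First, $\mathbb E\jmath(S_1)=R$. Second, the optimal test channel has distortion $d$ and density $e^{\jmath(s)-\lambda(\mathsf d(s,z)-d)}$ relative to $P_{Z^*}$. Third,
$$\mathbb E\,e^{\jmath(S_1)-\lambda(\mathsf d(S_1,z)-d)}\le1\quad\text{for every }z.\tag{1}$$

Write $\Delta=nC-kR$ and $\sigma^2=nV+k\mathcal V$, and let $Q$ be the Gaussian tail function. We study
$$\theta(n)=\Delta-\sigma Q^{-1}(\epsilon)\quad\text{at }k=k^*.$$
Since $k^*/n\to C/R$ [1], we always take $k\asymp n$. The two Gaussian power constraints change $\theta$ by $O(1)$ [1, Section V], so we use equal power.

### Previous results

The dispersion was found in [1] and, for finite alphabets, by Wang, Ingber and Kochman [2]. The bounds of [1], with the improved converse announced there (see also [3]), are
$$-\tfrac12\log n-O(1)\le\theta(n)\le\bar c\log n+\log\log n+O(1),$$
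where $\bar c\ge1$ depends on the source. For a binary source over a binary symmetric channel (BSC), [1, Theorem 15] gives $-O(1)\le\theta(n)\le\log n+\log\log n+O(1)$.

The one-shot bound of Li and Anantharam [4], and the analysis of Mahmood, Viswanathan and Du [5], improve achievability, still with a source-dependent coefficient.

Matching terms $\frac12\log n+O(1)$ were recently obtained in two cases. Mahmood [6] treated Gaussian sources over block erasure channels. Tan [7] treated lossy compression of finite-alphabet sources, with no channel noise. In both cases the receiver knows the channel information density. This fails for the BSC, and I know of no earlier matching converse for such a channel when $\mathcal V>0$.

### New results

Write $W_x(y)=W(y|x)$. A *cross-ratio* of a strictly positive matrix $W$ is a number
$$\frac{W_x(y)W_{x'}(y')}{W_x(y')W_{x'}(y)}.$$
Two such matrices are *non-resonant* if their only common cross-ratio is $1$. A DMC is *singular* if $W_x(y)\in\{0,w(y)\}$ for some function $w$.

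**Theorem 1.** Let all alphabets be finite, let $P$ have full support, and let $\mathsf d$ be finite.

(a) If $W>0$, $\mathcal V>0$, and the matrices $W$ and $(e^{-\lambda\mathsf d(s,z)})$ are non-resonant, then
$$\tfrac12\log n-O(\log\log n)\le\theta(n)\le\tfrac12\log n+O(1).$$

(b) If $W>0$ and $\mathcal V=0$, then $\theta(n)=O(1)$.

(c) If $W$ is singular and $\mathcal V>0$, then $\theta(n)=\frac12\log n+O(1)$.

For fixed $W$ and $\mathsf d$, only finitely many $\lambda$ are resonant. For a Bernoulli($p$) source with Hamming distortion, $0<d<p<\frac12$, over a BSC($\delta$) with $0<\delta<\frac12$, part (a) applies whenever $d\ne\delta$.

**Theorem 2.** Under the standing assumptions, with arbitrary source alphabets, $\theta(n)\le\frac12\log n+O(1)$. If $\mathsf d$ is bounded, then also $\theta(n)\ge-O(1)$.

By Theorem 1(b) and (c), both bounds are attained.

**Non-resonance cannot be dropped.** Take a fair binary source, $\mathsf d(s,z)=1\{s\ne z\}+s$, $d=\frac34$, a BSC($\frac14$), and $\epsilon=\frac12$. Then $R=C$ and $\jmath(s)=R+(s-\frac12)\log3$, so $\mathcal V>0$. Let $4\mid n$ and send $k=n$ letters uncoded. The total distortion is a sum of independent Bernoulli variables with integer mean $nd$, and such a mean is a median [8]. Hence $k^*\ge n$ and $\theta(n)\le0$. This pair is matched in the sense of Gastpar, Rimoldi and Vetterli [9].

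The main new ingredient is the following theorem. Let $(W_x)$ and $(B_z)$ be finite, strictly positive stochastic matrices with output alphabets $\mathcal Y$ and $\mathcal S$, each with distinct rows. For vectors $x,z$, the symbols $W_x,B_z$ denote product measures.

A *system* is a random pair $(S,Y)\in\mathcal S^k\times\mathcal Y^n$, with any law $\nu$, together with vectors $X=f(S)$ of length $n$ and $Z=g(Y)$ of length $k$. Its *slack* is
$$K=\mathbb E D(\nu_{S|Y}\|B_Z)+\mathbb E D(\nu_{Y|S}\|W_X).$$
Let $e(U|U')$ be the least expected Hamming distance between $U$ and a guess based on $U'$. Let $e(U)$ be the same quantity with no observation.

**Theorem 3 (rigidity).** If $W$ and $B$ are non-resonant, there is $c=c(W,B)$ such that every system satisfies
$$e(X|Y)\le(K+1)(\log N)^c,\qquad N=\max(k,n,3).$$

Sections 2 and 3 prove Theorems 1 and 2, assuming Theorem 3. Section 4 proves Theorem 3.

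## 2. Achievability

Let $\pi(S)=P_{Z^*}^k(\mathsf D\le0)$ be the probability of the distortion ball around $S$. The next estimate uses the classical tilting argument (cf. [10]). As in [6, 7], we keep its quadratic term random.

**Lemma 4.** There is a centered function $\chi$ with finite fourth moment such that, with $\Theta=\sum_i\chi(S_i)$ and with probability $1-O(1/k)$,
$$-\log\pi(S)\le\jmath(S)+\tfrac12\log k+c+c\,\Theta^2/k .$$

*Proof.* Let $\Lambda_s(t)=-\log\mathbb E e^{-t(\mathsf d(s,Z^*)-d)}$, and consider the tilted laws proportional to $e^{-t\mathsf d(s,z)}P_{Z^*}(dz)$. At $t=\lambda$ they form the optimal test channel, so $\chi(s)=\Lambda_s'(\lambda)$ is centered. Tilting by a decreasing function of $\mathsf d$ does not increase the moments of $\mathsf d$. So $\chi$ has a finite fourth moment, and the tilted third moments are at most $m(s)=\mathbb E\,\mathsf d^3(s,Z^*)$.

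Put $v(s)=\min\{1,\min_{t\in[\lambda/2,2\lambda]}|\Lambda_s''(t)|\}$. This is positive unless $\mathsf d(s,Z^*)$ is a.s. constant. If that happened for almost all $s$, we would have $d=\mathbb E_{P\times P_{Z^*}}\mathsf d\ge d_{\max}$. Hence $\bar v=\frac12\mathbb Ev(S_1)>0$. By Chebyshev's inequality, with probability $1-O(1/k)$,
$$\sum_i v(S_i)\ge k\bar v,\qquad \sum_i m(S_i)\lesssim k,\qquad|\Theta|\le k\bar v\lambda/2 .$$

On this event $\Lambda=\sum_i\Lambda_{S_i}$ has a stationary point $t\in[\lambda/2,2\lambda]$, and $\Lambda(t)\le\jmath(S)+\Theta^2/(2k\bar v)$. Changing measure gives
$$\pi(S)=e^{-\Lambda(t)}\,\mathbb E_t[e^{t\mathsf D};\mathsf D\le0].$$
Under the tilt, $\mathsf D$ is centered with variance $\asymp k$, and the third absolute moments of its summands total $O(k)$. For a large constant $c'$, the Berry–Esseen theorem gives $\mathbb P_t[-c'\le\mathsf D\le0]\gtrsim k^{-1/2}$. ∎

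We use the following bound of Chen and Shao [11, Theorem 2.1]. Let $\Sigma=\sum_l g_l$ have variance one, where the $g_l$ are centered functions of distinct independent variables. Let $\Xi$ be any function of these variables, and let $\Xi_l$ not depend on the $l$-th one. Then the Kolmogorov distance from $\Sigma+\Xi$ to $N(0,1)$ is at most
$$6.1\sum_l\mathbb E|g_l|^3+\mathbb E|\Sigma\,\Xi|+\sum_l\mathbb E|g_l(\Xi-\Xi_l)|.$$

Let $I$ be a sum of $n$ i.i.d. variables with mean $C$, variance $V$ and finite third moment, independent of $S$. Take $\Sigma=(I-\jmath(S)-\Delta)/\sigma$ and $\Xi=-c\Theta^2/(k\sigma)$. The third moment of $\jmath$ is finite because $0\le\jmath(s)+\lambda d\le\lambda\mathbb E\,\mathsf d(s,Z^*)$. For a source letter, obtain $\Xi_l$ by deleting its term from $\Theta$. For the other variables put $\Xi_l=\Xi$.

Then $\mathbb E\Xi^2=O(1/n)$ and $\mathbb E(\Xi-\Xi_l)^2=O(n^{-2})$, so the distance is $O(n^{-1/2})$. Now $\min(1,e^{-y})=\mathbb P[y\le\mathsf E]$ for a standard exponential $\mathsf E$, and $Q$ is Lipschitz. Hence, uniformly in $x$,
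$$\mathbb E\min\{1,e^{x+\jmath(S)+c\Theta^2/k-I}\}\le Q\Big(\frac{\Delta-x}{\sigma}\Big)+O(n^{-1/2}).\tag{2}$$
If the right side of (2) is an achievable failure probability, then $\theta(n)\le x+O(1)$, because $k^*+1$ is not achievable.

**Upper bound in Theorem 2, and hence in Theorem 1(a), (c).** By [4, Theorem 4], for any input law some code fails with probability at most $\mathbb E[(1+\pi(S)e^{\imath(X;Y)})^{-1}]$. Here $\imath$ is the information density and $(X,Y)$ is independent of $S$.

For a DMC, the i.i.d. capacity-achieving input gives $\imath=I$. For the Gaussian channel, the uniform law on the power sphere gives $\imath\ge I-O(1)$ [1, proof of Theorem 18]. Apply Lemma 4 and (2) with $x=\frac12\log k+O(1)$. ∎

**Upper bound in Theorem 1(b).** Draw independent reproduction words $Z(l)\sim P_{Z^*}^k$ and i.i.d. capacity-achieving inputs $X(l)$, for $l\ge1$. Put $M=e^{kR}\sqrt k$ and $w_l=\max(M,l^2/M)$, so that $\sum_l1/w_l\le3$. The encoder sends $X(L)$, where $L$ is the first index whose word covers $S$. The decoder outputs $Z(l)$ for an $l$ maximizing $\imath(X(l);Y)-\log w_l$.

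Since $W>0$ and $C>0$, the one-letter information density has positive conditional variance given some output letter. So, with probability $1-O(1/n)$, $I=\imath(X;Y)$ is conditionally on $Y$ a sum of independent bounded terms with variance $\gtrsim n$. For such $y$ and an independent codeword $\bar X$, Berry–Esseen gives (as in [12, Lemma 47])
$$\mathbb P[\imath(\bar X;y)\ge t]=\mathbb E[e^{-I};I\ge t\mid Y=y]\lesssim e^{-t}/\sqrt n .$$
By the union bound, the failure probability is at most $\mathbb E\min\{1,cw_Le^{-I}/\sqrt n\}+O(1/n)$.

Given $S$, the index $L$ is geometric, so we may take $L\le(1+\mathsf E')/\pi(S)$ with $\mathsf E'$ an independent standard exponential. Since $\jmath(S)=kR$, on the event of Lemma 4,
$$\log(w_L/\sqrt n)\le\jmath(S)+2c\Theta^2/k+2\log(1+\mathsf E')+O(1).$$
Apply (2) given $\mathsf E'$ and average. The failure probability is at most $Q(\Delta/\sigma)+O(n^{-1/2})$. ∎

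## 3. Converse

Assume $\mathsf d$ is bounded. It suffices to treat deterministic codes $X=f(S)$, $Z=g(Y)$. For an output law $q_n$, put
$$\imath(x;y)=\log\frac{dW_x}{dq_n}(y),\qquad U=\imath(X;Y)-\jmath(S).$$

**Lemma 5.** There is $q_n$ such that, uniformly over codes and $t$,
$$\mathbb P[U>t]\le Q((t-\Delta)/\sigma)+O(n^{-1/2}).$$

*Proof.* It suffices to show, uniformly over input words $x$ and real $\tau$, that
$$W_x[\imath(x;Y)>nC+\tau\sqrt{nV}]\le Q(\tau)+O(n^{-1/2}).\tag{3}$$
Indeed, one then conditions on $S$ and, if $\mathcal V>0$, applies Berry–Esseen to $\jmath(S)$. For the Gaussian channel, take the product capacity-achieving output. Then $\imath(x;Y)$ is distributed as $I$ for every $x$ on the sphere [1], and (3) follows.

For a DMC we use a variant of the output law of Tomamichel and Tan [13]. Let $p^*$ and $q^*$ be the capacity-achieving input and output. After deleting unreachable outputs, $q^*>0$. Let $\hat q_y$ be the type of $y$, and take
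$$q_n(y)\propto q^{*n}(y)\exp(\eta n|\hat q_y-q^*|^2).$$
For small fixed $\eta>0$, the normalizing constant is $O(1)$ by Hoeffding's inequality.

Let $x$ have type $p$, and put
$$w=pW-q^*,\qquad h=C-\sum_ap(a)D(W_a\|q^*)\ge0,\qquad\rho=|w|+h.$$
The function $\rho$ is positively homogeneous in $p-p^*$. By uniqueness of $p^*$, it vanishes only at the origin of the closed cone of feasible directions. Hence $|p-p^*|\lesssim\rho$.

Use $|\hat q_y-q^*|^2\ge2\langle w,\hat q_y-q^*\rangle-|w|^2$. This bounds $\imath(x;Y)$ by $O(1)$ plus a sum of independent bounded terms with
$$\text{mean }\ n(C-h-\eta|w|^2)\le n(C-c\rho^2),\qquad\text{variance }\ n(V+O(\rho)).$$
The $O(1)$ shift is absorbed by the error term in (3).

If $\rho\le\rho_0$, a small constant, Berry–Esseen bounds the probability by $Q(\tau')+O(n^{-1/2})$, where $\tau'\ge\tau-c'\rho|\tau|+c\sqrt n\rho^2$. Thus $\tau-\tau'\le\min\{|\tau|/2,O(\tau^2/\sqrt n)\}$, and
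$$Q(\tau')-Q(\tau)\lesssim n^{-1/2}\tau^2e^{-\tau^2/8}\lesssim n^{-1/2}.$$
If $\rho>\rho_0$, there are two cases. When $\tau\sqrt{nV}\ge-cn\rho_0^2/2$, Chebyshev's inequality bounds the probability by $O(1/n)$. Otherwise $Q(\tau)\ge1-O(1/n)$. ∎

Since $1-\epsilon\le\mathbb P[U>t]+\mathbb P[\mathsf D\le0,U\le t]$, Lemma 5 gives, for an optimal code,
$$\mathbb P[\mathsf D\le0,\ U\le t]=O(n^{-1/2})\quad\Longrightarrow\quad\theta(n)\ge t-O(1).\tag{4}$$

Let $B_z(ds)$ be the one-letter law proportional to $e^{\jmath(s)-\lambda\mathsf d(s,z)}P(ds)$. Its density relative to $P$ is bounded above and below, uniformly in $z$. Define $\mu(ds,dy)=q_n(dy)B_{g(y)}(ds)$. By (1), the law $\mathbb P$ of $(S,Y)$ satisfies
$$d\mathbb P/d\mu\le e^{U+\lambda\mathsf D}.\tag{5}$$

**Lower bound in Theorem 2 and Theorem 1(b).** By (4) with $t=0$ and (5), it suffices to show that $\mathbb E_{B_z}[e^{\lambda\mathsf D};\mathsf D\le0]\lesssim k^{-1/2}$ for every word $z$.

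If $\operatorname{Var}_{B_z}\mathsf D\ge c_0k$, Berry–Esseen gives each unit interval probability $O(k^{-1/2})$, and we sum a geometric series. Otherwise, since $dP/dB_{z_i}$ is bounded,
$$|\mathbb E_{P^k}\mathsf D-\mathbb E_{B_z}\mathsf D|\lesssim\sum_i\big(\operatorname{Var}_{B_{z_i}}\mathsf d(S_i,z_i)\big)^{1/2}\le\sqrt{c_0}\,k .$$
For small $c_0$ this gives $\mathbb E_{B_z}\mathsf D\ge k(d_{\max}-d)/2$, and Chebyshev's inequality finishes the proof. ∎

Now let the alphabets be finite and $\mathcal V>0$. Let $\mathcal T$ be the set of source words whose type is within a small fixed distance of $P$. Then $\mathbb P[S\notin\mathcal T]=O(1/n)$. Put
$$E_t=\{S\in\mathcal T,\ \mathsf D\le0,\ U\le t\}.$$
The next lemma adapts Tan's two-dimensional estimate [7].

**Lemma 6.** For every function $h$ and every $\varrho\ge1$,
$$\mathbb P[E_t,\ |\imath(X;Y)-h(Y)|\le\varrho]\lesssim\varrho\,e^t/n.$$

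*Proof.* For a law $p$ on reproduction letters, let
$$\Sigma(p)=\sum_zp(z)\operatorname{Cov}_{B_z}\big(\jmath(S_1),\mathsf d(S_1,z)\big),$$
a $2\times2$ matrix. Suppose it is singular. Since $\jmath$ is not constant, $\mathsf d(s,z)=c_1\jmath(s)+c_2(z)$ for all $s$ and all $z\in\operatorname{supp}p$. Every coupling of $P$ and $p$ then has distortion $\mathbb E_{P\times p}\mathsf d\ge d_{\max}>d$.

By compactness, we may therefore choose $\mathcal T$ so that $\Sigma(p)\succeq c\,\mathrm{Id}$ for the type $p$ of every word $z$ that covers a word of $\mathcal T$. For such $z$, the characteristic function of $(\jmath(S),\mathsf D)$ under $B_z$ has modulus at most $e^{-c'k|\omega|^2}$ on a fixed ball $|\omega|\le\omega_0$, since the summands are bounded. Esseen's inequality [14] bounds the mass of any unit square by a constant times the integral of this modulus over the ball. That mass is thus $O(1/k)$.

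Put $U'=h(Y)-\jmath(S)$. On the event in the lemma, $U'\le t+\varrho$ and $e^U\le e^t\min\{1,e^{U'+\varrho-t}\}$. Apply (5), condition on $Y$ under $\mu$, and sum over unit squares in $(U',\mathsf D)$. ∎

**Lower bound in Theorem 1(c).** For a singular channel, $\imath(X;Y)$ is a.s. a function of $Y$. Use Lemma 6 with $\varrho=1$ and $t=\frac12\log n$, and then (4). ∎

**Lower bound in Theorem 1(a).** Let $t\le\frac12\log n$, and suppose $\mathbb P(E_t)\ge n^{-1/2}$. The law $\nu=\mathbb P(\cdot\mid E_t)$ satisfies $\nu\le\sqrt n\,\mathbb P$ and, by (5), $\nu\le n\mu$. By the chain rule for divergence, it defines a system with slack $K\le\frac32\log n$.

The matrix $B$ has the same cross-ratios as $(e^{-\lambda\mathsf d})$. Apply Theorem 3, identifying letters with equal rows. Since $W>0$, we obtain a function $\hat x$ with
$$\mathbb E_\nu|\imath(X;Y)-\imath(\hat x(Y);Y)|\le\varrho/2,\qquad\varrho=(\log n)^c,$$
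where $c$ depends on neither $t$ nor the code. Markov's inequality and Lemma 6 give $\mathbb P(E_t)\lesssim\varrho e^t/n$.

Thus for $t=\frac12\log n-\log\varrho$ we have $\mathbb P(E_t)=O(n^{-1/2})$ in all cases. Apply (4). ∎

## 4. Proof of the rigidity theorem

We hide a fraction $\alpha$ of $S$ and a fraction $\beta$ of $Y$, and measure the uncertainty of $(X,Z)$ on the hidden coordinates. For uncoded transmission this uncertainty scales as $\alpha\beta$. We show that such scaling forces a bounded-degree dependence structure, which non-resonance excludes. So the uncertainty decays faster than $\alpha\beta$. Shearer's inequality then shows that it was small from the start.

Random revelation as a way to reduce correlations comes from the pinning lemma [15]. The passage from approximate linearity to bounded degree is in the spirit of Friedgut, Kalai and Naor [16]. Neither result is used as a black box.

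### 4.1 Conventions

Constants depend only on $W$ and $B$, and $b$ is their smallest entry. The index $i$ refers to $S,Z$ and the index $j$ to $Y,X$. Every statement has a *mirror*, obtained by exchanging $(S,Z,B)$ with $(Y,X,W)$.

Put $\kappa_i=\mathbb ED(\nu_{S_i|Y}\|B_{Z_i})$, and let $\kappa_j$ be its mirror. We use four standard facts.

**(F1)** If the law $\pi$ depends only on $U$, then
$$\mathbb ED(\nu_{T|U,U'}\|\pi)=\mathbb ED(\nu_{T|U}\|\pi)+I(T;U'|U).$$

**(F2)** If $\pi$ is a product law and a random set $T$ contains each index with probability $p$, then $\mathbb E_TD(\rho_T\|\pi_T)\le pD(\rho\|\pi)$ (Shearer). In particular $\sum_i\kappa_i+\sum_j\kappa_j\le K$.

**(F3)** For every word $s$ and law $\rho$,
$$|\log(B_z(s)/B_{z'}(s))|\lesssim d_H(z,z')\lesssim D(\rho\|B_z)+D(\rho\|B_{z'}).$$
The second inequality holds because its right side is at least $-2\log\sum_s\sqrt{B_z(s)B_{z'}(s)}$.

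**(F4)** For any vector-valued function $h$, Pinsker's inequality and rounding to the nearest row of $B$ give
$$e(Z_i|U)\lesssim\kappa_i+\mathbb E|\nu_{S_i|Y}-h(U)|^2.$$

Give each coordinate an independent standard exponential clock. At time $(u,v)$, let $A$ be the set of $i$ whose clocks exceed $u$, and $J$ the set of $j$ whose clocks exceed $v$. These coordinates are *hidden*. Put
$$\alpha=e^{-u},\qquad\beta=e^{-v},\qquad G=G_{u,v}=(A,J,S_{A^c},Y_{J^c}).$$
Given $G$, the pair $(S_A,Y_J)$ with $(X_J,Z_A)$ is again a system, the *residual system*. By the chain rule, its expected slack is at most $K$.

The *size* of a system is $a=e(X)+e(Z)$. Let $a(u,v)=a_X(u,v)+a_Z(u,v)$ be the expected size of the residual system, and put
$$F(u,v)=\frac{a(u,v)}{\alpha\beta},\qquad m=H(Z|S)+H(X|Y).$$

Let $G^i$ be $G$ with coordinate $i$ forced to be hidden. Then $a_Z/\alpha=\sum_ie(Z_i|G^i)$. This quantity is nonincreasing in $u,v$ and is at least $e(Z|G)$. Also, by (F2) in the residual system,
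$$\alpha\sum_i\kappa_i'\le K,\qquad\text{where }\ \kappa_i'=\mathbb ED(\nu_{S_i|Y,G^i}\|B_{Z_i}).\tag{6}$$

### 4.2 A priori bounds

**Lemma 7.**

1. $e(X|Y)+e(Z|S)\lesssim m+K$.
2. $m\lesssim F(u,v)\log N+(K+1)/(\alpha\beta)$ for all $u,v\ge0$.
3. $F(u,v)\lesssim a+K/(\alpha\beta)$ for $u,v\ge1$.
4. $F(u_0,u_0)\lesssim m+K$ for some constant $u_0$.

*Proof.* In each part we add the mirror statement at the end.

*Part 1.* Let $S'$ be a conditionally independent copy of $S$ given $Y$. By (F3), symmetry and (F1),
$$e(X|Y)\le\mathbb Ed_H(X,f(S'))\lesssim\mathbb ED(\nu_{Y|S,S'}\|W_X)\le K+I(Y;S'|S).$$
Moreover $I(Y;S'|S)\le H(Z|S)+I(Y;S'|S,Z)$. The last term is at most $K$, by (F1) with $\pi=B_Z$.

*Part 2.* By (F1) and (F2),
$$I(Z;Y_{J^c}|S,J)\le(1-\beta)\,\mathbb ED(\nu_{Y|S,Z}\|W_X)\le(1-\beta)(K+H(Z|S)).$$
Hence $\beta H(Z|S)\le K+H(Z|G)$. Fano's inequality gives $H(Z_i|G)\lesssim e(Z_i|G)\log N+1/N$. Finally, $e(Z|G)\le\beta F$.

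*Part 3.* Apply (F1) and (F3) with the best constant guess of $X$. This gives
$$I(S;Y|G_{0,v})\lesssim K+\beta a.$$
By the chain rule in the order of the clocks, the left side equals $\int_0^\infty\mathbb E\sum_{i\in A}I(S_i;Y|G_{w,v})\,dw$. By (F4) in the residual system and Pinsker's inequality, $a_Z(w,v)$ is at most a constant times the sum of $K$ and this integrand. Thus $\int_0^1a_Z(w,v)\,dw\lesssim K+\beta a$. Monotonicity gives $a_Z(u,v)/\alpha\lesssim K+\beta a$ for $u\ge1$.

*Part 4.* Take $u=v\ge1$. Let $b_Z=(1-\alpha)\sum_ie(Z_i|G^i,S_i)$, the error in guessing $Z_{A^c}$ from $G$. Let $(S^*,Y^*)$ be a conditionally independent copy of $(S,Y)$ given $G$, and condition on $A,J$ throughout. As in part 1,
$$b_Z\le\mathbb Ed_H(Z_{A^c},Z^*_{A^c})\lesssim K+I(S_{A^c};Y_J^*|Y)\le K+I(S^*;Y_J^*|Y).$$

The law of $Y_J^*$ given $(S^*,Y)$ is its law given $(S^*,G)$. Apply (F1) and (F3) with $\pi=W_{\hat X_J}$, where $\hat X$ is the best guess of $X$ from $Y$. This gives
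$$b_Z\lesssim K+\mathbb Ed_H(X_J^*,\hat X_J)\le K+2a_X+e(X|Y).\tag{7}$$

Next we compare hidden and revealed coordinates. Let $\nu'$ be the law of $(G^i,Y,S_i)$ when $S_i$ is redrawn from $B_{Z_i}$. Squared Hellinger distance is at most divergence, so $\nu'(E)\le2\nu(E)+2\kappa_i'$ for every event $E$.

Let $E$ be the error event of the best guess of $Z_i$ from $(G^i,S_i)$. Under $\nu'$, any fixed value of $S_i$ has conditional probability at least $b$, so $\nu'(E)\ge b\,e(Z_i|G^i)$. Summing over $i$ and using (6), we get $a_Z\lesssim\alpha b_Z+K$.

Together with (7), its mirror and part 1, this yields
$$a(u,u)\le c\alpha\,a(u,u)+c(m+K).$$
Choose $u_0$ so that $c\alpha\le\frac12$. ∎

### 4.3 Approximation by a graph of bounded degree

Put $D_0=2\max(|\mathcal S|,|\mathcal Y|)$. For a system, define
$$\zeta=\min\Big[\sum_ie(Z_i|Y_{\partial i})+\sum_je(X_j|S_{\partial j})\Big].$$
The minimum is over bipartite graphs between the $i$'s and the $j$'s with maximum degree at most $D_0$, and $\partial$ denotes the neighborhood.

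Let $L$ be a large integer. For a real function $\phi$ of systems, put
$$\langle\phi\rangle=\frac1{L^2}\int_{[1,L+1]^2}e^{u+v}\,\mathbb E\,\phi(\text{residual system at }(u,v))\,du\,dv .$$
Put $\bar a=a+Le^{2L}K$, computed in the original system. In this subsection, constants do not depend on $L$. By Lemma 7(3), $F\lesssim\bar a$ on $[1,L+2]^2$. In particular,
$$\langle a\rangle\lesssim\bar a,\qquad\langle K\rangle\lesssim\bar a/L .$$

**Lemma 8.** $\langle\zeta\rangle\lesssim L^{-1/6}\,\bar a$.

*Proof.* **Notation.** The following objects are defined in any system. A coordinate $S_i$ or $Y_j$ is *good* if all its marginal probabilities are at least $b/2$, and *bad* otherwise. A bad coordinate has $\kappa\gtrsim1$, so there are $O(K)$ of them.

We view a vector of centered random variables as a linear map from Euclidean space into $L^2(\nu)$. The norm $\|\cdot\|$ is the Hilbert–Schmidt norm.

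* $\xi_i^0$ is the centered indicator vector of $S_i$.
* For good $i$, $\xi_i$ is an orthonormal basis of the centered functions of $S_i$. Its entries are bounded, and $\|M\xi_i\|\asymp\|M\xi_i^0\|$ for every operator $M$.
* $\xi$ and $\xi^0$ are the concatenations over good $i$. The mirrors of $\xi_i,\xi$ are $\upsilon_j,\upsilon$.
* For a set $T$ of indices $j$, $\upsilon_T$ is the part of $\upsilon$ indexed by $T$.
* $\mathsf P_T$ is conditional expectation given $Y_T$, and $\Pi_T\le\mathsf P_T$ is the orthogonal projection onto the range of $\upsilon_T$. We omit $T$ when it is the full set.

The symbol $\mathbb E_T$ averages over a uniformly random subset $T$. Define
$$\gamma=\sum_{i\ne i'}\big[I(S_i;S_{i'})+\mathbb E_TI(S_i;S_{i'}|Y_T)\big]+\text{mirror},$$
$$\ell=\|(\mathsf P-\Pi)\xi\|^2+\mathbb E_T\|(\mathsf P_T-\Pi_T)\xi\|^2+\text{mirror}.$$

Pinsker's inequality gives $\|\xi^*\xi-\mathrm{Id}\|^2\lesssim\gamma$. Write the polar decomposition $\xi=\tilde\xi(\xi^*\xi)^{1/2}$, with $\tilde\xi$ a partial isometry. Since $|\sqrt t-1|\le\min(|t-1|,|t-1|^{1/2})$ for $t\ge0$,
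$$\|\xi-\tilde\xi\|^2+\|\xi-\tilde\xi\|_4^4\lesssim\gamma,$$
where $\|\cdot\|_4$ is the Schatten 4-norm. The same holds for $\upsilon$, and for each $\upsilon_T$ with its own polar factor $\tilde\upsilon_T$. Note that $\Pi_T=\tilde\upsilon_T\tilde\upsilon_T^*$. Hölder's inequality $\|MM'\|\le\|M\|_4\|M'\|_4$ now gives the following rule.

> **Replacement rule.** Suppose a product has at most two factors among $\xi,\upsilon,\upsilon_T$ and their adjoints, and its other factors have operator norm $O(1)$. Replacing either or both by their polar factors changes the product by $O(\sqrt\gamma)$ in norm.

**Step 1: $\langle\gamma\rangle\lesssim\bar a/L$.** Put
$$h(u,v)=\sum_i\big[H(S_i|G^i)+\mathbb E\log B_{Z_i}(S_i)\big].$$
By (6), $h\ge-K/\alpha$. Bounding each entropy by the cross-entropy with the row of the best guess of $Z_i$ gives $h\lesssim a_Z/\alpha$. Hence $|h|\lesssim\beta\bar a$ on $[1,L+2]^2$.

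Each hidden source coordinate is revealed at rate one, so
$$-\partial_uh=\alpha^{-1}\,\mathbb E\sum_{i\ne i'\in A}I(S_i;S_{i'}|G).$$
Divide by $\beta$ and integrate in $u$. This bounds the average of the first term of $\gamma$. Conditioning on $Y_T$ amounts to replacing $v$ by $v+\log2$, so the second term is bounded in the same way.

**Step 2: exceptional pairs.** Let $\omega$ be the sum of $I(S_i;Y_j)$ over pairs with a bad member. For $0<\tau\le b/4$, let $\omega_\tau$ be the sum of $\|\xi_i^*\upsilon_j\|^2$ over good pairs with $e(X_j)\le\tau$ or $e(Z_i)\le\tau$. We claim that
$$\langle\omega\rangle\lesssim\bar a/L,\qquad\langle\omega_\tau\rangle\lesssim(\tau+1/L)\,\bar a.\tag{8}$$
By symmetry, it suffices to treat the pairs whose exceptional member is $j$.

Fix $v$ and $j\in J$, and let $u$ run. The processes
$$p_u=\nu_{X_j|G},\qquad q_u=\nu_{Y_j|G},\qquad r_u=q_u-p_uW$$
are bounded martingales. By Pinsker's inequality and the mirror of (6), $\mathbb E\sum_{j\in J}|r_\infty|^2\le2K$.

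If $j$ is bad at time $u$, then $|r_u|\ge b/2$. By Doob's inequality, the expected number of $j$ that are ever bad is $O(K)$. The entropy of $q_u$ has drift $-\sum_iI(S_i;Y_j)$, computed in the residual system. By optional stopping, the expected integral of this sum after $j$ first becomes bad is at most $\log|\mathcal Y|$. So these pairs contribute $O(K)$ to $\int_0^\infty\mathbb E\omega\,du$. This proves the first bound in (8).

For the second bound, put $t=2\tau/b$ and
$$\varphi(y)=\min(y,t)-\frac{\min(y,t)^2}{2t},\qquad\Phi(p)=\sum_x\varphi(p(x))-\frac t2 .$$
The function $\Phi$ is concave, and $0\le\Phi(p)\le1-\max p$. Write $\nabla_i$ for the jump caused by revealing $S_i$.

Suppose $1-\max p_u\le\tau$ and $i$ is good. By Bayes' rule, revealing $S_i$ multiplies each entry of $p_u$ by at most $2/b$. All entries but the largest thus stay in $[0,t]$, where $\varphi''=-1/t$. Hence the expected drop of $\Phi$ is $\gtrsim\mathbb E|\nabla_ip|^2/\tau$. Every other revelation causes a nonnegative expected drop.

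For good $i,j$ we also have
$$\|\xi_i^*\upsilon_j\|^2\lesssim\mathbb E|\nabla_iq|^2\lesssim\mathbb E|\nabla_ip|^2+\mathbb E|\nabla_ir|^2 .$$
The expected quadratic variations of the martingales $r$ total at most $2K$. So these pairs contribute $O(\tau a_X(w,v)+K)$ to $\int_w^{w+1}\mathbb E\omega_\tau\,du$. Multiply by $e^{w+v}$ and average over $w=1,\dots,L$ and over $v$ to complete (8).

**Step 3: $\langle\ell\rangle\lesssim\bar a/\sqrt L$.** In any system, $\sum_i\|\mathsf P\xi_i^0\|^2\lesssim a+K$. Let $\Psi(u,v)$ be the expectation of this sum in the residual system, and put $\psi=e^{u+v}\Psi$. Then $0\le\psi\lesssim\bar a$ on $[1,L+2]^2$. Orthogonality of martingale increments gives
$$-\partial_v\Psi=\mathbb E\sum_{i,j}\|\mathsf P_j\xi_i^0\|^2,\qquad\Psi(u,v)-\Psi(u,v+\log2)=\mathbb E\,\mathbb E_T\sum_i\|\mathsf P_T\xi_i^0\|^2 .$$

Define
$$\delta_T=\sum_i\Big(\|\mathsf P_T\xi_i^0\|^2-\sum_{j\in T}\|\mathsf P_j\xi_i^0\|^2\Big).$$
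When $T$ is the full set, $e^{u+v}\mathbb E\delta_T=\partial_v\psi$. When $T$ is uniformly random,
$$e^{u+v}\,\mathbb E\,\mathbb E_T\delta_T=\tfrac12\big[\psi(u,v)-\psi(u,v+\log2)+\partial_v\psi\big].$$
Both expressions have average $O(\bar a/L)$ over the square.

Remove the bad coordinates from $\delta_T$. By Pinsker's inequality,
$$\|\mathsf P_T\xi^0\|^2-\|\upsilon_T^*\xi^0\|^2\le\delta_T+O(\omega).$$
The map $\xi^0$ is $\xi$ times a block-diagonal contraction. So the replacement rule gives $\|\upsilon_T^*\xi^0\|\le\|\Pi_T\xi^0\|+O(\sqrt\gamma)$. Since $\Pi_T\le\mathsf P_T\le\mathsf P$,
$$\|(\mathsf P_T-\Pi_T)\xi^0\|^2\le\delta_T+O\big(\omega+\gamma+\sqrt{\gamma(a+K)}\big).$$
Average, and use Steps 1 and 2 and Cauchy–Schwarz. Adding the mirror proves the claim.

**Step 4: sparsity.** Work in a fixed system. Let $\Gamma=\tilde\xi^*\tilde\upsilon$, a contraction with blocks $\Gamma_{ij}$. Let $1_T$ be the coordinate projection onto the blocks $j\in T$. Write $\approx$ for equality up to an error whose mean squared norm over uniform $T$ is $O(\gamma+\ell)$. By the replacement rule and the definition of $\ell$,
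$$\Gamma1_T\Gamma^*\approx\tilde\xi^*\upsilon_T\upsilon_T^*\tilde\xi\approx\tilde\xi^*\Pi_T\tilde\xi\approx\tilde\xi^*\mathsf P_T\tilde\xi\approx\xi^*\mathsf P_T\xi .$$

The last matrix is $\operatorname{Cov}(\xi)-\mathbb E\operatorname{Cov}(\xi|Y_T)$. By Pinsker's inequality, its off-diagonal block part is $\approx0$. The $(i,i')$ block of the first matrix is $\sum_{j\in T}\Gamma_{ij}\Gamma_{i'j}^*$. Taking its variance over $T$ gives
$$\sum_jo_j\lesssim\gamma+\ell,\qquad\text{where }\ o_j=\sum_{i\ne i'}\|\Gamma_{ij}\Gamma_{i'j}^*\|^2.\tag{9}$$

Fix $j$ and put $M_i=\Gamma_{ij}^*\Gamma_{ij}\succeq0$, so that $o_j=\sum_{i\ne i'}\operatorname{tr}(M_iM_{i'})$. Let $t$ be the $D_0$-th largest of the traces $\operatorname{tr}M_i$, or zero if there are fewer than $D_0$. Let $\mathrm{tail}_j$ be the sum of all but the $D_0$ largest traces.

Scale each $M_i$ down to have trace $\min(\operatorname{tr}M_i,t)$. The sum of the scaled matrices has trace $s=D_0t+\mathrm{tail}_j$. Its squared norm is therefore at least $s^2/|\mathcal Y|\ge2s^2/D_0$. The terms $i=i'$ contribute at most $ts\le s^2/D_0$, and the others at most $o_j$. Hence
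$$\mathrm{tail}_j^2\le D_0\,o_j .$$

At most $a/\tau$ columns have $e(X_j)>\tau$. By the replacement rule, the other columns of $\Gamma$ have total squared norm $O(\omega_\tau+\gamma)$. So (9) and Cauchy–Schwarz give
$$\sum_j\mathrm{tail}_j\lesssim\omega_\tau+\gamma+\sqrt{a(\gamma+\ell)/\tau}.\tag{10}$$
The mirror bound holds for rows.

Join $i$ and $j$ when $\Gamma_{ij}$ is among the $D_0$ largest blocks in both its row and its column, with ties broken in a fixed way. Let $\Gamma'$ keep only these blocks. Its operator norm is at most $D_0$, and $\|\Gamma-\Gamma'\|^2$ is bounded as in (10). Moreover,
$$\mathsf P\xi\approx\Pi\tilde\xi=\tilde\upsilon\Gamma^*,\qquad\tilde\upsilon\Gamma'^*\approx\upsilon\Gamma'^* .$$
The $i$-th block of $\upsilon\Gamma'^*$ is a function of $Y_{\partial i}$. Apply (F4) and its mirror, and charge $O(K)$ for the bad coordinates. We obtain
$$\zeta\lesssim K+\gamma+\ell+\omega_\tau+\sqrt{a(\gamma+\ell)/\tau}.$$
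Average, using Steps 1–3, with $\tau=L^{-1/6}$. ∎

### 4.4 Using non-resonance

**Lemma 9.** Every system satisfies $a(w,w)\lesssim e^{-3w}a+\zeta+K$ for all $w\ge0$.

*Proof.* We begin with a one-letter statement. There is $\delta_0>0$ such that, if a law $\nu$ on $\mathcal S\times\mathcal Y$ and maps $\hat z,\hat x$ satisfy
$$\mathbb E|\nu_{S|Y}-B_{\hat z(Y)}|^2+\mathbb E|\nu_{Y|S}-W_{\hat x(S)}|^2<\delta_0,\tag{11}$$
then $\hat z$ is constant. Otherwise compactness gives a nonconstant $\hat z$, a map $\hat x$, and a law with
$$\nu(s,y)=\nu(y)B_{\hat z(y)}(s)=\nu(s)W_{\hat x(s)}(y).$$
Its marginals are mixtures of positive rows, so $\nu>0$. Each cross-ratio of $\nu$ is a cross-ratio of both $B$ and $W$, and so equals $1$. Thus $\nu$ is a product law. Since the rows of $B$ are distinct, $\hat z$ is constant, a contradiction.

Now fix a graph and guesses attaining $\zeta$, with error probabilities $\zeta_i,\zeta_j$. The hidden sets at time $(w,w)$ are independent of $(S,Y)$. For $i\in A$, consider the other vertices within distance two of $i$. There are at most $D_0+D_0^2$ of them, and one of the following cases holds.

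* *At least two of them are hidden.* Together with $i\in A$, this has probability $O(e^{-3w})$. We bound the error in guessing $Z_i$ by $e(Z_i)$.
* *No neighbor of $i$ is hidden.* The error is at most $\zeta_i$.
* *The only hidden one is a neighbor $j$.* Given $G$, the two guesses become functions $\hat z(Y_j)$ and $\hat x(S_i)$. Evaluate the left side of (11) for the conditional law of $(S_i,Y_j)$. By Jensen's and Pinsker's inequalities, its expectation is $O(\zeta_i+\zeta_j+\bar\kappa_i+\bar\kappa_j)$, where $\bar\kappa$ is the expected residual value of $\kappa$ for these hidden sets. Whenever (11) holds, the guess $\hat z$ is determined by $G$. By Markov's inequality, the error in guessing $Z_i$ from $G$ satisfies the same bound.

Sum over $i$ and average over the hidden sets. Each $j$ is used at most $D_0$ times, and the expected residual slack is at most $K$. Adding the mirror completes the proof. ∎

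**Proof of Theorem 3.** Apply Lemma 9 to the residual systems in $\langle\cdot\rangle$, and use Lemma 8. Since the clocks are memoryless, the average of $F$ over the square $[w+1,w+L+1]^2$ is at most
$$c\big(e^{-w}+e^{2w}L^{-1/6}\big)\,\bar a .$$
Fix $w$, and then $L$, so that this is at most $\frac12\bar a=\frac12a+O(K)$. Put $L'=w+L+1$.

This bound holds for every system. Apply it to the residual systems at any time $(u,v)$ and take expectations. We find $(u',v')\in(u,v)+[0,L']^2$ with
$$F(u',v')\le\tfrac12F(u,v)+O(e^{u+v}K).$$

Start from $(u_0,u_0)$, use Lemma 7(4), and iterate $t$ times. We reach a point with $u,v\le u_0+L't$ and $F(u,v)\lesssim2^{-t}m+e^{2L't}K$. Lemma 7(2) then gives
$$m\le c\,2^{-t}m\log N+c\,e^{2L't}(K+1)\log N .$$
Take the least $t\ge0$ with $c\,2^{-t}\log N\le\frac12$. Then $m\le(K+1)(\log N)^{O(1)}$, and Lemma 7(1) finishes the proof. ∎

## 5. What remains open

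I do not know whether the $O(\log\log n)$ term in Theorem 1(a) can be replaced by $O(1)$. Outside the three cases of Theorem 1, this paper proves only Theorem 2. In particular, it does not determine the coefficient for general resonant pairs, for nonsingular channels with zero entries, or for the Gaussian channel.
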